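\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\title[Restriction of spherical functions to arbitrary submanifolds]{Sharp restriction of characters and spherical functions to arbitrary submanifolds}
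\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y. Zhang proved sharp $L^p$ bounds for the characters of a compact Lie group restricted to submanifolds of a maximal torus, and left open the case of general submanifolds. We solve this problem, and we do so for the spherical functions of every symmetric space of compact type. For every $k$ and every $p>0$ we find the optimal $L^p$ bound on $k$-dimensional Lipschitz submanifolds, including the power of the logarithm. On each individual submanifold we show that the maximal growth is given by an explicit non-oscillatory integral.

The main ingredient is a pointwise bound for spherical functions that holds on the whole space and for all highest weights. As applications, we obtain restriction bounds for joint eigenfunctions and for Laplace--Beltrami eigenfunctions on arbitrary submanifolds, with optimal exponents in an explicit range of $p$.
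\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the concentration of eigenfunctions along submanifolds of a compact symmetric space. Let $M=U/K$ be a simply connected symmetric space of compact type, of dimension $d$ and rank $r$, with base point $o$ and with the metric given by the Killing form. We do not assume that $M$ is irreducible. Norms in $L^2(M)$ refer to the invariant probability measure. Our estimates for an eigenfunction $f$ of the Laplace--Beltrami operator are expressed through its frequency $N$, where
\[
\Delta f=-N^2f,\qquad N\geq 2.
\]
The space $L^2(M)$ is the orthogonal sum of irreducible representations $V_\mu$ of $U$, indexed by their highest weights $\mu\in\Lambda^+$. The elements of the spaces $V_\mu$ are the \emph{joint eigenfunctions} of the invariant differential operators. Each $V_\mu$ contains exactly one $K$-invariant function $\Phi_\mu$ with
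\[
\|\Phi_\mu\|_{L^2(M)}=1,\qquad \Phi_\mu(o)>0,
\]
which we call a \emph{spherical function}. If $M$ is a compact Lie group, then the $\Phi_\mu$ are the irreducible characters, and $V_\mu$ is spanned by the matrix coefficients of one irreducible representation.

On a general compact manifold, the basic restriction estimates are those of Burq--G\'erard--Tzvetkov \cite{BGT07} and Hu \cite{Hu09}. In higher rank they can be improved by a power of $N$. Marshall \cite{Mar16} did this for the restriction of joint eigenfunctions to a maximal flat, assuming that the spectral direction stays away from the walls. For groups, Zhang removed that assumption by means of the following theorem \cite[Theorem 1.1]{Zha24}.

\begin{customthm}{A}\label{Zhang}
Let $M$ be a compact simple Lie group and let $1\leq k\leq r$. There is an explicit $p_k>0$ such that, for every compact smooth $k$-dimensional submanifold $S$ of a maximal torus, the irreducible characters satisfy
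\[
\|\chi\|_{L^p(S)}\leq C\cdot
\begin{cases}
N^{\frac{d-r}{2}-\frac kp}, & p>p_k,\\
N^{\frac{d-r}{2}-\frac k{p_k}}(\log N)^{\frac1{p_k}}, & p=p_k,\\
N^{\frac{d-r}{2}-\frac k{p_k}}, & 0<p<p_k.
\end{cases}
\]
These bounds are attained on suitable faces of the Weyl alcove.
\end{customthm}

The same paper treats a class of conjugation-invariant submanifolds for $p\geq2$. It leaves general submanifolds open, and it lists four submanifolds of $\mathrm{SU}(3)$ as unsolved cases. Later, Zhang \cite{Zha25} studied submanifolds of maximal flats in products of rank-one spaces. Zhang \cite{Zha26} and Li--Zhang \cite{LZ26} refined the pointwise bounds for characters. All of these papers rely on explicit formulas, namely Weyl's formula or Jacobi polynomials in one variable.

Our purpose is to remove both hypotheses of Theorem \ref{Zhang}: the space need not be a group, and $S$ need not lie in a flat. By a \emph{submanifold} of dimension $k$ we mean a compact Lipschitz submanifold, possibly with boundary, with its $k$-dimensional Hausdorff measure. Compact smooth submanifolds are included.

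The exponents are read off from the Weyl alcove. Let $\Exp\fa$ be a maximal flat through $o$. Let $\Sigma^+$ be the positive restricted roots, with multiplicities $m_\alpha$, and let
\[
A=\{H\in\fa:\ 0\leq\alpha(H)\leq\pi\text{ for all }\alpha\in\Sigma^+\}.
\]
For a closed face $F$ of this polytope, with $F=A$ allowed, set
\[
m_F=\sum_{\alpha\in\Sigma^+,\ \sin\alpha|_F\equiv0}m_\alpha,\qquad n_F=\dim F+d-r-m_F.
\]
Thus $n_F$ is the dimension of $K\cdot\Exp F$. With $t_+=\max\{t,0\}$, define
\begin{equation}\label{gamma}
\gamma(k,p)=\max_F\Big(\frac{m_F}{2}-\frac{(k-n_F)_+}{p}\Big).
\end{equation}
Let $\ell(k,p)$ be the largest $\ell$ for which there are $\ell+1$ distinct faces, totally ordered by inclusion, that all attain this maximum. Define $\gamma^\flat(k,p)$ and $\ell^\flat(k,p)$ in the same way, with $\dim F$ in place of $n_F$. Since $m_F>m_{F'}$ when $F\subsetneq F'$, both $\ell$ and $\ell^\flat$ vanish for all but finitely many $p$.

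\begin{thm}\label{main}
Let $\Phi$ be a spherical function on $M$ with $\Delta\Phi=-N^2\Phi$, and let $0<p<\infty$. For every submanifold $S$ of $M$ of dimension $k=0,1,\ldots,d$,
\begin{equation}\label{maingeneral}
\|\Phi\|_{L^p(S)}\leq CN^{\gamma(k,p)}(\log N)^{\ell(k,p)/p}.
\end{equation}
If $S$ lies in a maximal flat through $o$, then
\begin{equation}\label{mainflat}
\|\Phi\|_{L^p(S)}\leq CN^{\gamma^\flat(k,p)}(\log N)^{\ell^\flat(k,p)/p}.
\end{equation}
In each estimate, one constant serves for all translates of $S$ by $U$ that satisfy its hypothesis.

Both estimates are sharp for all $M$, $k$ and $p$: there is an $S$ for which the reverse inequality holds along a sequence of spherical functions. This $S$ can be taken smooth in \eqref{mainflat}, and also in \eqref{maingeneral} if the logarithm is omitted.
\end{thm}

For simple groups, \eqref{mainflat} reduces to Theorem \ref{Zhang} by the combinatorics of \cite[Section 3]{Zha24}. The estimate \eqref{maingeneral} is new already for characters. For example, on $\mathrm{SU}(3)$,
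\[
\gamma(k,p)=\max\Big\{3-\frac kp,\ 1-\frac{(k-5)_+}{p},\ 0\Big\}.
\]
The two estimates can differ even for curves. For small $p$, the characters of $\mathrm{Spin}(2r+1)$ are $O(N^{(r-1)^2})$ in $L^p$ of any curve in a maximal torus. On a curve inside the conjugacy class with centralizer $\mathrm{Spin}(2r)$, they reach $N^{r(r-1)}$.

Theorem \ref{main} describes the worst submanifold of each dimension. We also determine the growth on each individual submanifold. Let $\Omega_N$ be the $K$-invariant function on $M$ given by
\[
\Omega_N(\Exp H)=\prod_{\alpha\in\Sigma^+}\big(N^{-1}+|\sin\alpha(H)|\big)^{-m_\alpha/2}.
\]

\begin{thm}\label{individual}
For every finite positive Borel measure $\sigma$ on $M$, every $0<p<\infty$ and every $N\geq2$,
\[
\max_{|\mu|\leq N}\|\Phi_\mu\|_{L^p(\sigma)}\asymp\|\Omega_N\|_{L^p(\sigma)}.
\]
Moreover, $\|\Phi_\mu\|_{L^p(\sigma)}\asymp\|\Omega_N\|_{L^p(\sigma)}$ for a positive proportion of the $\mu\in\Lambda^+$ with $|\mu|\leq N$. The constants and the proportion depend only on $M$ and $p$.
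\end{thm}

For characters, this settles the four unsolved cases in \cite[Table 2]{Zha24}; see Table \ref{SU3}. Indeed, on $\mathrm{SU}(3)$ we have $\Omega_N\asymp\prod_{a<b}(N^{-1}+|z_a-z_b|)^{-1}$ in terms of the eigenvalues $z_1,z_2,z_3$. It remains only to integrate $\Omega_N^p$ against the eigenvalue density in the second column.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$S$ & Eigenvalue density & Exponent of $N$\\
\hline
$\mathrm{SU}(2)$ & $\sin^2\theta$ at $(e^{i\theta},e^{-i\theta},1)$ & $\max\{3-3/p,\ 0\}$\\
\hline
$\mathrm{SO}(3)$ & $\sin^2(\theta/2)$ at $(e^{i\theta},e^{-i\theta},1)$ & $\max\{3-3/p,\ 0\}$\\
\hline
$\mathrm{S}(\mathrm{U}(2)\times\mathrm{U}(1))$ & $|z_1-z_2|^2$ & $\max\{3-4/p,\ 1-1/p,\ 0\}$\\
\hline
$\{u=u^{\mathsf T}\}\cong\mathrm{SU}(3)/\mathrm{SO}(3)$ & $\prod_{a<b}|z_a-z_b|$ & $\max\{3-5/p,\ 0\}$\\
\hline
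\end{tabular}
\medskip
\caption{Exact maximal growth of $\|\chi\|_{L^p(S)}$ in $\mathrm{SU}(3)$. A further factor $(\log N)^{1/p}$ occurs exactly when the maximum is attained twice.}\label{SU3}
\end{table}

Both theorems rest on the following pointwise estimate. Here $W$ is the Weyl group, and $\fa^*$ is identified with $\fa$.

\begin{thm}\label{pointwise}
For all $\mu\in\Lambda^+$ and all $H\in\fa$,
\[
|\Phi_\mu(\Exp H)|\leq C\sum_{w\in W}\prod_{\alpha\in\Sigma^+}\Big(\frac1{1+|\alpha(w\mu)|}+|\sin\alpha(H)|\Big)^{-m_\alpha/2}.
\]
In particular, $|\Phi_\mu|\leq C\,\Omega_N$ on $M$ whenever $|\mu|\leq N$.
\end{thm}

For groups, Theorem \ref{pointwise} is due to Li--Zhang \cite{LZ26}, following the case of $\mathrm{SU}(3)$ in \cite{Zha26}. An analogue for complex groups was proved by Brumley--Marshall--Matz--Peterson \cite{BMMP26}. For general compact symmetric spaces, the closest results that we know are those of Clerc \cite{Cle88} and Marshall \cite[Theorem 1.6]{Mar16}. Both require the direction of $\mu$ to stay in a compact set of regular directions. In addition, Clerc takes $H$ in a compact regular set, and Marshall takes $H$ near the origin. Theorem \ref{pointwise} has none of these restrictions.

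We turn to general eigenfunctions. A subscript $\circ$ on $\gamma,\ell,\gamma^\flat,\ell^\flat$ will mean that only faces containing the origin are used in the definition. Set
\[
P_k=\max_{F\supsetneq\{0\}}\frac{4\min\{k,n_F\}}{d-r-m_F},\qquad
P_k^\flat=\max_{F\supsetneq\{0\}}\frac{4\min\{k,\dim F\}}{d-r-m_F}.
\]

\begin{thm}\label{joint}
Let $\psi$ be a joint eigenfunction with $\Delta\psi=-N^2\psi$, and let $2\leq p<\infty$. For every $k$-dimensional submanifold $S$ of $M$,
\begin{equation}\label{jointgeneral}
\|\psi\|_{L^p(S)}\leq CN^{\frac{d-r}4+\frac12\gamma_\circ(k,p/2)}(\log N)^{\ell_\circ(k,p/2)/p}\|\psi\|_{L^2(M)}.
\end{equation}
For $p>P_k$ this reads
\begin{equation}\label{jointsharp}
\|\psi\|_{L^p(S)}\leq CN^{\frac{d-r}2-\frac kp}\|\psi\|_{L^2(M)},
\end{equation}
which is sharp on every $S$. If $S$ lies in a maximal flat, then $\gamma_\circ,\ell_\circ,P_k$ may be replaced by $\gamma^\flat_\circ,\ell^\flat_\circ,P_k^\flat$. For this class of submanifolds, the resulting power of $N$ is optimal for all $k\leq r$ and all $p\geq2$.
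\end{thm}

\begin{thm}\label{laplace}
Let $r\geq2$, let $\Delta f=-N^2f$, and let $S$ be a $k$-dimensional submanifold of $M$. Let $2\leq p<\infty$. Suppose that $p>P_k$, or that $S$ lies in a maximal flat and $p>P_k^\flat$. Then for every $\varepsilon>0$,
\[
\|f\|_{L^p(S)}\leq C_\varepsilon N^{\frac{d-2}2-\frac kp+\varepsilon}\|f\|_{L^2(M)},
\]
and $\varepsilon=0$ is allowed if $r\geq5$. The exponent $\frac{d-2}2-\frac kp$ cannot be lowered for any $S$.
\end{thm}

These results extend Theorems 1.2 and 1.3 of \cite{Zha24}. On the group $E_8$, for instance, they give optimal exponents for all $p\geq2$ on every submanifold of dimension at most $56$. The theorems of \cite{Zha24} cover submanifolds of an $8$-dimensional flat. For irreducible $M$ we will see that
\begin{equation}\label{Pbounds}
P_k\leq\frac{4d}{d-r},\qquad P_k^\flat\leq\frac{4r}{d-r}.
\end{equation}
Hence, if $M$ is irreducible and $d>3r$, then \eqref{jointsharp} holds for all $p\geq2$ on all submanifolds of maximal flats, without the regularity assumption of \cite{Mar16}.

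\begin{rem}[Scope and limitations]
The upper bounds use only that the measure of $S\cap B(x,t)$ is $O(t^k)$. They therefore hold for every measure with this property, for any real $k\in[0,d]$. By lifting to the universal cover, they also hold on spaces of compact type that are not simply connected.

We do not decide when a smooth submanifold attains the logarithm in \eqref{maingeneral}. We do not claim that the logarithms in Theorem \ref{joint} are needed. For general $S$ and $p\leq P_k$, the power in \eqref{jointgeneral} is not always optimal, as the case $S=M$, $p=2$ shows.
\end{rem}

\subsection*{Overview of proof and organization of paper}
Section \ref{prelim} collects the background. In place of Weyl's formula, we use the fact that $\Phi_\mu$ is a sum of at most $|W|$ orthogonal eigenfunctions of the first-order Cherednik operators. Near a point of the alcove, these operators differ by smooth terms of order zero from the rational Dunkl operators of the walls through that point.

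In Section \ref{dunkl} we show that a solution of such a perturbed system, after a cutoff, has Dunkl transform concentrated near $W\mu$. The solution thus inherits the pointwise decay of the Dunkl kernel. The same argument proves that decay, by induction on the root system. Theorems \ref{pointwise} and \ref{individual} follow in Section \ref{proofpointwise}.

Section \ref{proofmain} proves the upper bounds in Theorem \ref{main} by counting the small balls needed to cover the $K$-orbit of a dyadic piece of the alcove. Section \ref{sharpness} constructs extremal submanifolds, and also proves a conjecture from \cite{Zha24} on regular sequences of characters. Section \ref{applications} treats general eigenfunctions.

Several ideas come from earlier work. Subdivisions of the alcove or chamber along flags of faces appear in \cite{Mar16,Zha24}. Localization to the roots that are singular at a given point is used for characters in \cite{Zha24,LZ26}. The first-order system satisfied by the Weyl translates of the Dunkl kernel was exploited by R\"osler--de Jeu \cite{RdJ02}. Uniform decay estimates for that kernel, related to our Proposition \ref{kernel}, were recently obtained by Langen \cite{Lan26} and by Chang--Li--Wen--Wu \cite{CLWW26}. The passage from spherical functions to general eigenfunctions follows \cite{Zha24}.

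\subsection*{Notation}
The relation $a\lesssim b$ means $a\leq Cb$ with $C$ independent of $N$, of the eigenfunction and of the point at which it is evaluated. The relation $a\asymp b$ means that also $b\lesssim a$. We write $B(x,t)$ for the open ball with center $x$ and radius $t$.

\section{The Weyl alcove and the spherical functions}\label{prelim}

\subsection{Structure of compact symmetric spaces}
The facts in this subsection are standard; see \cite[Ch.~VII]{Hel01} and \cite[Ch.~I, \S5]{Hel00}. We take $U$ simply connected and $K$ connected. Let $\mathfrak u=\fk\oplus\fp$ be the Cartan decomposition, let $\fa\subset\fp$ be maximal abelian, and put $\Exp H=\exp(H)\cdot o$. The restricted roots $\alpha\in\Sigma$ are taken to be real linear forms on $\fa$, and $s_\alpha$ denotes the reflection in $\ker\alpha$. We have $\sum_{\alpha\in\Sigma^+}m_\alpha=d-r$ and
\[
\fk=\fm\oplus\bigoplus_{\alpha\in\Sigma^+}\fk_\alpha,\qquad \fp=\fa\oplus\bigoplus_{\alpha\in\Sigma^+}\fp_\alpha,
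\]
where $\fm$ centralizes $\fa$ and $\dim\fk_\alpha=m_\alpha$. There are linear isometries $X\mapsto X'$ of $\fk_\alpha$ onto $\fp_\alpha$ such that
\begin{equation}\label{Ad}
\Ad(\exp(-H))X=\cos\alpha(H)\,X+\sin\alpha(H)\,X',\qquad H\in\fa.
\end{equation}

Let $\Gamma$ be the lattice generated by the vectors $2\pi\alpha/|\alpha|^2$. The map $\Exp$ identifies $\fa/\Gamma$ with a maximal flat, and $K$ acts transitively on the maximal flats through $o$. Every $K$-orbit meets $\Exp\fa$ in the image of one orbit of the affine Weyl group $\widetilde W=W\ltimes\Gamma$. The alcove $A$ is a fundamental domain for this reflection group, and
\begin{equation}\label{closest}
|H-wH_0|\geq|H-H_0|,\qquad H,H_0\in A,\quad w\in\widetilde W.
\end{equation}
We obtain a $K$-invariant map $h:M\to A$ with $h(\Exp H)=H$ for $H\in A$. The distance between the orbits $Kx$ and $Ky$ is $|h(x)-h(y)|$, so $h$ is $1$-Lipschitz. Finally, there is the integration formula
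\begin{equation}\label{integration}
\int_M f(h(x))\,dx=c\int_Af(H)\delta(H)\,dH,\qquad \delta(H)=\prod_{\alpha\in\Sigma^+}|\sin\alpha(H)|^{m_\alpha}.
\end{equation}

\subsection{Barycentric subdivision}
A \emph{flag} is a chain of faces $F_0\subset F_1\subset\cdots\subset F_r=A$ with $\dim F_j=j$. Every chain of faces extends to a flag. Given a flag, let $b_j$ be the barycenter of $F_j$ and put
\[
H(s)=b_0+\sum_{j=1}^rs_j(b_j-b_{j-1}),\qquad 1=s_0\geq s_1\geq\cdots\geq s_r\geq s_{r+1}=0.
\]
These points form a simplex, and the simplices of all flags cover $A$.

The \emph{level} of $\alpha\in\Sigma^+$ is the least $j$ such that $\sin\alpha$ does not vanish identically on $F_j$. Let $q_j$ be the total multiplicity of the roots of level $j$. For $j\geq1$,
\begin{equation}\label{qj}
q_j=m_{F_{j-1}}-m_{F_j}>0,\qquad n_{F_j}-n_{F_{j-1}}=q_j+1,
\end{equation}
while $n_{F_0}=q_0$ and $n_{F_r}=d$.

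\begin{lem}\label{level}
If $\alpha$ has level $j$, then $\sin\alpha(H(s))\asymp s_j$. Moreover, there is a constant $c_\alpha>0$ such that
\[
\sin\alpha(H(s))=c_\alpha s_j+O(s_{j+1}+s_1s_j).
\]
\end{lem}

\begin{proof}
On $A$ we have $\sin\alpha\asymp\alpha(\pi-\alpha)$, and $H(s)=\sum_{l=0}^r(s_l-s_{l+1})b_l$. A nonnegative affine function on a face is either identically zero or positive at the barycenter. If $j=0$, then $\alpha$ and $\pi-\alpha$ are positive at $b_0$, and hence at every $b_l$. Both claims follow, with $c_\alpha=\sin\alpha(b_0)$.

If $j\geq1$, let $\lambda$ be the one of $\alpha$ and $\pi-\alpha$ that vanishes on $F_{j-1}$. Then $\pi-\lambda$ is positive at every $b_l$, and $\lambda(b_l)>0$ exactly when $l\geq j$. Thus $\lambda(H(s))\asymp s_j$ and $\lambda(H(s))=\lambda(b_j)s_j+O(s_{j+1})$. Since $\sin\alpha=\sin\lambda$, both claims follow, with $c_\alpha=\lambda(b_j)$.
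\end{proof}

\subsection{Spherical functions and Cherednik operators}
Let
\[
\Lambda=\{\nu\in\fa:\ \alpha(\nu)/|\alpha|^2\in\Z\text{ for all }\alpha\in\Sigma\},\qquad \rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha.
\]
The characters of $\fa/\Gamma$ are the functions $e^{i\ip\nu H}$ with $\nu\in\Lambda$. By the Cartan--Helgason theorem \cite[Ch.~V, \S4]{Hel00}, $\Lambda^+$ is the set of dominant elements of $\Lambda$. The frequency of $V_\mu$ is given by $N^2=|\mu+\rho|^2-|\rho|^2$, so $|\mu|\leq N\leq|\mu|+|\rho|$. The function $\Phi_\mu\circ\Exp$ is a $W$-invariant trigonometric polynomial whose frequencies lie in the convex hull of $W\mu$.

Let $W$ act on functions by $(wG)(H)=G(w^{-1}H)$. For $\xi\in\fa$ define
\[
D_\xi=\partial_\xi+\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha(\xi)\cot\alpha(H)\,(1-s_\alpha).
\]
Each summand is even in $\alpha$, so $wD_\xi w^{-1}=D_{w\xi}$. We quote the following result of Heckman--Opdam theory.

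\begin{lem}\label{HO}
The trigonometric polynomials on $\fa/\Gamma$ have a basis $\{G_\nu\}_{\nu\in\Lambda}$, orthonormal with respect to $\delta(H)\,dH$, such that
\begin{equation}\label{cherednik}
D_\xi G_\nu-\frac i2\sum_{\alpha\in\Sigma^+}m_\alpha\alpha(\xi)\,s_\alpha G_\nu=i\ip\xi{\tilde\nu}G_\nu,\qquad\xi\in\fa.
\end{equation}
Here $\tilde\nu=\nu+\frac12\sum_{\alpha\in\Sigma^+}\pm m_\alpha\alpha$, with the plus sign exactly when $\alpha(\nu)>0$. For $\mu\in\Lambda^+$, the function $\Phi_\mu\circ\Exp$ is a linear combination of the $G_\nu$ with $\nu\in W\mu$.
\end{lem}

\begin{proof}
Take the root system $2\Sigma$, which may be non-reduced, with multiplicities $k_{2\alpha}=m_\alpha/2$. Since $i/(1-e^{-2it})=(\cot t+i)/2$, the operator on the left of \eqref{cherednik} is $i$ times the Cherednik operator for these data. The $G_\nu$ are the normalized nonsymmetric Jacobi polynomials. Their orthogonality, their eigenvalues and the expansion of the symmetric Jacobi polynomial in terms of them are in \cite[Section 2]{Opd95}; see also \cite{Hec97}. The function $\Phi_\mu\circ\Exp$ is a multiple of the symmetric Jacobi polynomial of weight $\mu$ \cite[Part I, Ch.~5]{HS94}.
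\end{proof}

\section{Perturbing the Dunkl system}\label{dunkl}

Call $R\subset\Sigma$ a \emph{subsystem} if $s_\alpha R=R$ for all $\alpha\in R$. The empty set is allowed. Let $R^+=R\cap\Sigma^+$, let $W_R$ be the group generated by the $s_\alpha$ with $\alpha\in R$, and put
\[
\omega_R(x)=\prod_{\alpha\in R^+}|\alpha(x)|^{m_\alpha},\qquad
T^R_\xi=\partial_\xi+\frac12\sum_{\alpha\in R^+}m_\alpha\alpha(\xi)\frac{1-s_\alpha}{\alpha(x)}.
\]
After the terms of proportional roots are merged, the $T^R_\xi$ are Dunkl operators on $\fa$ with nonnegative multiplicities. We use the following standard facts \cite{dJ93,Ros03}.

\begin{itemize}
\item The operator $T^R_\xi$ is skew-symmetric on Schwartz functions in $L^2(\omega_R)$. If $\chi$ is $W_R$-invariant, then $T^R_\xi(\chi g)=\chi T^R_\xi g+(\partial_\xi\chi)g$.
\item For $y\in\fa$ there is a unique analytic function $E_R(\cdot,y)$ with $E_R(0,y)=1$ and $T_\xi^RE_R(\cdot,y)=i\ip\xi yE_R(\cdot,y)$ for all $\xi$. It satisfies $E_R(x,y)=E_R(y,x)=E_R(wx,wy)$ for $w\in W_R$, and $E_R(tx,y)=E_R(x,ty)$ for real $t$.
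\item The Dunkl transform $\mathcal Fg(\eta)=c_R\int g(x)E_R(x,-\eta)\omega_R(x)\,dx$ is an automorphism of Schwartz space and is unitary on $L^2(\omega_R)$. Its inverse has kernel $c_RE_R(x,\eta)$, and $\mathcal F(T_\xi^Rg)=i\ip\xi\eta\mathcal Fg$.
\end{itemize}

We also need the estimate
\begin{equation}\label{heat}
\int_\fa e^{-|x|^2}|E_R(x,y)|^2\omega_R(x)\,dx\lesssim\Big(\int_{B(y,1)}\omega_R\Big)^{-1}\asymp\prod_{\alpha\in R^+}(1+|\alpha(y)|)^{-m_\alpha}.
\end{equation}
Up to a constant, the left side is the Dunkl heat kernel at time $1$ and at the point $(y,y)$. Thus \eqref{heat} is the diagonal case of the Gaussian upper bound of Anker--Dziuba\'nski--Hejna \cite[Theorem 4.1]{ADH19}. We will turn this averaged bound into a pointwise one.

\begin{prop}\label{kernel}
For every subsystem $R$ and all $x,y\in\fa$,
\begin{equation}\label{DR}
|E_R(x,y)|^2\lesssim\sum_{w\in W_R}\prod_{\alpha\in R^+}\big(1+|\alpha(x)|\,|\alpha(wy)|\big)^{-m_\alpha}.
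\end{equation}
\end{prop}

The proof requires two lemmas. Let $Y\subset\fa$ be a nonempty finite $W_R$-invariant set. Let $\theta$ be the convolution of $1+\dist(\cdot,Y)$ with a fixed smooth radial probability density supported in $B(0,1/2)$. Then $\theta$ is smooth and $W_R$-invariant, its derivatives of positive order are bounded, and
\[
|\nabla\theta|\leq1,\qquad \tfrac12(1+\dist(\eta,Y))\leq\theta(\eta)\leq\tfrac32(1+\dist(\eta,Y)).
\]
For integers $n\geq0$ put $\|g\|_{(n)}=\|\theta^n\mathcal Fg\|_{L^2(\omega_R)}$. The first lemma is a weighted counterpart of the support theorem for Dunkl translations in \cite{DH19}. No invariance is assumed of the function $a$.

\begin{lem}\label{multiplication}
For $a\in C_c^\infty(\fa)$ and Schwartz functions $g$, we have $\|ag\|_{(n)}\leq C\|g\|_{(n)}$, where $C$ depends on $a$ and $n$ but not on $Y$.
\end{lem}

\begin{proof}
Fix $\xi\in\fa$ and let $u_t=\mathcal F(e^{it\ip\xi\cdot}g)$. The symmetry of $E_R$ gives $\partial_tu_t=-T^R_\xi u_t$. By skew-symmetry and the product rule for the invariant function $\theta^{2n}$, for $n\geq1$ we have
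\[
\frac d{dt}\int\theta^{2n}|u_t|^2\omega_R
=-2\operatorname{Re}\int\theta^{2n}(T^R_\xi u_t)\overline{u_t}\,\omega_R
=\int\partial_\xi(\theta^{2n})|u_t|^2\omega_R.
\]
With norms in $L^2(\omega_R)$, the Cauchy--Schwarz inequality now gives
\[
\frac d{dt}\|\theta^nu_t\|\leq n|\xi|\,\|\theta^{n-1}u_t\|.
\]
The norm $\|u_t\|$ is constant, and $\theta\geq1/2$. By induction on $n$,
\[
\|e^{it\ip\xi\cdot}g\|_{(n)}\leq C_n(1+|\xi|)^n\|g\|_{(n)},\qquad 0\leq t\leq1.
\]
Write $a(x)=\int\hat a(\xi)e^{i\ip\xi x}d\xi$ by ordinary Fourier inversion and apply Minkowski's inequality.
\end{proof}

Put
\[
\mathcal M_R(x,y)=\prod_{\alpha\in R^+}\Big(\frac1{1+|\alpha(y)|}+|\alpha(x)|\Big)^{-m_\alpha}.
\]

\begin{lem}[The key local estimate]\label{local}
Suppose that \eqref{DR} holds for the subsystem $R$. Let $B=B(0,2\varepsilon)$, let $\xi_1,\ldots,\xi_r$ be an orthonormal basis of $\fa$, and let $I$ be a finite set. Fix functions $a_{jvv'}\in C^\infty(B)$. Suppose that $g_v\in C^\infty(B)$ and $y_v\in Y$, for $v\in I$, satisfy
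\begin{equation}\label{system}
T^R_{\xi_j}g_v-i\ip{\xi_j}{y_v}g_v=\sum_{v'\in I}a_{jvv'}g_{v'},\qquad 1\leq j\leq r,\quad v\in I.
\end{equation}
Then for $|x|\leq\varepsilon$ and $v\in I$,
\[
|g_v(x)|^2\leq C\sum_{y\in Y}\mathcal M_R(x,y)\cdot\sum_{v'\in I}\int_B|g_{v'}|^2\omega_R,
\]
where $C$ is independent of $Y$, of the $y_v$ and of the $g_v$.
\end{lem}

\begin{proof}
Let $\mathcal N^2=\sum_{v}\int_B|g_v|^2\omega_R$. We claim that for every $n\geq0$ and every radial $\chi\in C_c^\infty(B)$,
\begin{equation}\label{bootstrap}
\|\chi g_v\|_{(n)}\leq C_{n,\chi}\,\mathcal N,\qquad v\in I.
\end{equation}
For $n=0$ this is the Plancherel theorem. Assume it for $n$. Since $\theta(\eta)\leq\frac32(1+|\eta-y_v|)$,
\[
\|\chi g_v\|_{(n+1)}\lesssim\|\chi g_v\|_{(n)}+\sum_j\big\|(T^R_{\xi_j}-i\ip{\xi_j}{y_v})(\chi g_v)\big\|_{(n)}.
\]
Choose a radial $\tilde\chi\in C_c^\infty(B)$ equal to $1$ on the support of $\chi$. By \eqref{system},
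\[
(T^R_{\xi_j}-i\ip{\xi_j}{y_v})(\chi g_v)=(\partial_{\xi_j}\chi)\,\tilde\chi g_v+\sum_{v'}(\chi a_{jvv'})\,\tilde\chi g_{v'}.
\]
Lemma \ref{multiplication} and the induction hypothesis for $\tilde\chi$ now give \eqref{bootstrap} for $n+1$.

Take $\chi=1$ on $B(0,\varepsilon)$ and $n=d$. For $|x|\leq\varepsilon$, Dunkl inversion and the Cauchy--Schwarz inequality give
\[
|g_v(x)|^2\lesssim\mathcal N^2\int|E_R(x,\eta)|^2\omega_R(\eta)\theta(\eta)^{-2d}\,d\eta.
\]
For $a,b\geq0$ we have $b/(1+ab)\leq((1+b)^{-1}+a)^{-1}$. Hence \eqref{DR} and the invariance of $\omega_R$ imply
\[
|E_R(x,\eta)|^2\omega_R(\eta)\lesssim\sum_{w\in W_R}\mathcal M_R(x,w\eta).
\]
As $\theta$ is also invariant, the last integral is at most a constant times
\[
\sum_{y\in Y}\int\mathcal M_R(x,\eta)(1+|\eta-y|)^{-2d}\,d\eta.
\]
Finally, $\mathcal M_R(x,\eta)\lesssim(1+|\eta-y|)^{d-r}\mathcal M_R(x,y)$, and $(1+|\eta|)^{-d-r}$ is integrable on $\fa$.
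\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
We use induction on $|R|$. If $\xi\perp R$, then $T^R_\xi=\partial_\xi$, so $E_R(x+\xi,y)=e^{i\ip\xi y}E_R(x,y)$. This proves \eqref{DR} for $x\perp R$, and in particular for empty $R$. It also reduces us to nonzero $x$ in the span of $R$. Neither side of \eqref{DR} changes under $(x,y)\mapsto(tx,y/t)$. By compactness, it is enough to prove \eqref{DR}, uniformly in $y$, for $x$ near a fixed unit vector $z$ in the span of $R$.

The subsystem $R'=\{\alpha\in R:\alpha(z)=0\}$ is strictly smaller than $R$. Choose $\varepsilon\leq1/2$ so that $|\alpha(z+x)|\asymp1$ for $\alpha\in R\setminus R'$ and $x\in B=B(0,2\varepsilon)$. For $w\in W_R$ let $g_w(x)=E_R(z+x,wy)$. Since $E_R(s_\alpha(z+x),wy)=g_{s_\alpha w}(x)$, the defining equation of $E_R$ becomes
\[
T_\xi^{R'}g_w-i\ip\xi{wy}g_w=-\frac12\sum_{\alpha\in R^+\setminus R'}m_\alpha\alpha(\xi)\frac{g_w-g_{s_\alpha w}}{\alpha(z+x)}.
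\]
This has the form \eqref{system} for $R'$, with $Y=W_Ry$ and with coefficients independent of $y$. Also $\omega_{R'}(x)\asymp\omega_R(z+x)$ on $B$. Thus $\int_B|g_w|^2\omega_{R'}$ is bounded by a constant times the right side of \eqref{heat}, which is $W_R$-invariant in $y$. By the induction hypothesis and Lemma \ref{local}, for $|x|\leq\varepsilon$,
\[
|E_R(z+x,y)|^2\lesssim\sum_{w\in W_R}\mathcal M_{R'}(x,wy)\prod_{\alpha\in R^+}(1+|\alpha(wy)|)^{-m_\alpha}.
\]
In the term indexed by $w$, a positive root in $R'$ contributes $(1+|\alpha(x)|(1+|\alpha(wy)|))^{-m_\alpha}$. Any other root in $R^+$ contributes $(1+|\alpha(wy)|)^{-m_\alpha}$. In both cases the contribution is $\lesssim(1+|\alpha(z+x)|\,|\alpha(wy)|)^{-m_\alpha}$, which proves \eqref{DR} near $z$.
\end{proof}

In particular, Lemma \ref{local} applies to every subsystem.

\section{Proof of Theorems \ref{pointwise} and \ref{individual}}\label{proofpointwise}

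\begin{proof}[Proof of Theorem \ref{pointwise}]
By Lemma \ref{HO}, $\Phi_\mu\circ\Exp=\sum_{\nu\in W\mu}c_\nu G_\nu$. By orthonormality and \eqref{integration}, $\sum|c_\nu|^2$ is a constant independent of $\mu$. It therefore suffices to prove
\begin{equation}\label{Gbound}
|G_\nu(H)|^2\lesssim\sum_{w\in W}\prod_{\alpha\in\Sigma^+}\Big(\frac1{1+|\alpha(w\nu)|}+|\sin\alpha(H)|\Big)^{-m_\alpha}.
\end{equation}
Since $\fa/\Gamma$ is compact, we need only do this for $H$ in a neighborhood, independent of $\nu$, of a fixed point $z\in\fa$.

The set $R=\{\alpha\in\Sigma:\alpha(z)\in\pi\Z\}$ is a subsystem, because the Cartan numbers of $\Sigma$ are integers. For $w\in W$ let $g_w(x)=(wG_\nu)(z+x)$. If $\alpha\in R$, then $z-s_\alpha z\in\Gamma$, and hence $g_{s_\alpha w}(x)=g_w(s_\alpha x)$. Put
\[
\beta_\alpha(x)=
\begin{cases}
\cot\alpha(x)-1/\alpha(x), & \alpha\in R,\\
\cot\alpha(z+x), & \alpha\notin R.
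\end{cases}
\]
On a small ball $B=B(0,2\varepsilon)$ these functions are smooth. We may also assume that, on $B$, the function $|\sin\alpha(z+x)|$ is comparable to $|\alpha(x)|$ for $\alpha\in R$ and to $1$ for $\alpha\notin R$.

Apply $w$ to \eqref{cherednik}, with $w^{-1}\xi$ in place of $\xi$. Using $wD_{w^{-1}\xi}=D_\xi w$, we obtain
\[
T^R_\xi g_w-i\ip\xi{w\tilde\nu}g_w
=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\Big(i\,\alpha(w^{-1}\xi)\,g_{ws_\alpha}-\alpha(\xi)\beta_\alpha\,(g_w-g_{s_\alpha w})\Big).
\]
This is a system of the form \eqref{system} with $Y=W\tilde\nu$, and its coefficients do not depend on $\nu$. On $B$ we have $\omega_R(x)\asymp\delta(z+x)$, so $\int_B|g_w|^2\omega_R\lesssim1$. Lemma \ref{local} gives
\[
|G_\nu(z+x)|^2\lesssim\sum_{w\in W}\mathcal M_R(x,w\tilde\nu),\qquad|x|\leq\varepsilon.
\]
Since $\tilde\nu-\nu$ is bounded, $1+|\alpha(w\tilde\nu)|\asymp1+|\alpha(w\nu)|$. The factors in \eqref{Gbound} with $\alpha\notin R$ are bounded below. Hence \eqref{Gbound} holds near $z$.
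\end{proof}

\begin{proof}[Proof of Theorem \ref{individual}]
The upper bound is contained in Theorem \ref{pointwise}. For the lower bound we first show that
\begin{equation}\label{christoffel}
\sum_{|\mu|\leq N}|\Phi_\mu(x)|^2\gtrsim N^r\,\Omega_N(x)^2,\qquad x\in M,
\end{equation}
using the classical extremal property of Christoffel functions.

Let $H_0=h(x)$. Fix a radial Schwartz function $\phi\geq0$ on $\fa$ with $\phi(0)=1$ whose Fourier transform is supported in the unit ball. Put
\[
f(H)=\sum_{w\in\widetilde W}\phi\big(N(H-wH_0)\big).
\]
By Poisson summation, $f$ is a $W$-invariant trigonometric polynomial with frequencies of length at most $N$. The functions $\Phi_\mu\circ\Exp$ with $|\mu|\leq N$ lie in the space of such polynomials, and their number equals its dimension. They therefore form a basis of it. By the Cauchy--Schwarz inequality,
\[
1\leq f(H_0)^2\leq\|f\circ h\|_{L^2(M)}^2\sum_{|\mu|\leq N}|\Phi_\mu(x)|^2.
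\]
For $H\in A$, \eqref{closest} and the decay of $\phi$ give $f(H)\lesssim(1+N|H-H_0|)^{-d}$. Also
\[
\delta(H)\lesssim(1+N|H-H_0|)^{d-r}\,\Omega_N(x)^{-2}.
\]
By \eqref{integration}, $\|f\circ h\|_{L^2(M)}^2\lesssim N^{-r}\Omega_N(x)^{-2}$. This proves \eqref{christoffel}.

There are $\asymp N^r$ weights $\mu\in\Lambda^+$ with $|\mu|\leq N$. For each $x$, the ratios $|\Phi_\mu(x)|/\Omega_N(x)$ are uniformly bounded, and by \eqref{christoffel} the mean of their squares is $\gtrsim1$. Hence the mean of their $p$th powers is $\gtrsim1$. Integrating in $x$, we find that the mean of $\|\Phi_\mu\|^p_{L^p(\sigma)}$ is $\gtrsim\|\Omega_N\|^p_{L^p(\sigma)}$. Each term is $\lesssim\|\Omega_N\|^p_{L^p(\sigma)}$, so a positive proportion of the terms are of this size.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The Hausdorff measure $\sigma$ on a $k$-dimensional submanifold satisfies
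\begin{equation}\label{frostman}
\sigma(B(x,t))\leq C_0t^k,\qquad x\in M,\quad t>0,
\end{equation}
and translation by $U$ does not change $C_0$. Since $|\Phi|\lesssim\Omega_N$, the upper bounds in Theorem \ref{main} follow from the next proposition.

\begin{prop}\label{keyprop}
Let $\sigma$ satisfy \eqref{frostman} with $0\leq k\leq d$, and let $0<p<\infty$. Then
\[
\int\Omega_N^p\,d\sigma\lesssim C_0N^{p\gamma(k,p)}(\log N)^{\ell(k,p)}.
\]
If $k\leq r$ and $\sigma$ is supported in a maximal flat through $o$, the superscript $\flat$ may be added to $\gamma$ and $\ell$. In either case, if $\sigma$ is supported in $B(o,c_M)$ for a suitable $c_M>0$, the subscript $\circ$ may be added. The implied constants depend only on $M$, $k$ and $p$.
\end{prop}

\begin{proof}
We may take $C_0=1$. It suffices to integrate over the preimage under $h$ of the simplex of one flag. We treat the two cases together. Put $n_j=n_{F_j}$ in the general case and $n_j=j$ in the flat case, and let
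\begin{equation}\label{flagdata}
k_j=\min\{k,n_j\},\qquad \gamma_j=\frac{m_{F_j}}2-\frac{k-k_j}p,\qquad J=\min\{j:\ k\leq n_j\}.
\end{equation}
Then $\gamma_r=0$, and by \eqref{qj},
\begin{equation}\label{increment}
p(\gamma_j-\gamma_{j-1})=k_j-k_{j-1}-\frac{pq_j}2,\qquad 1\leq j\leq r.
\end{equation}

\textbf{Step 1} (dyadic pieces). Let $L=\lceil\log_2N\rceil$. For a tuple $a=(a_0,\ldots,a_r)$ of nonnegative integers with sum $L$, put $t_0=1$ and $t_j=2^{-(a_0+\cdots+a_{j-1})}$. Define
\[
Q_a=\big\{H(s):\ t_j/2<\max\{s_j,2^{-L}\}\leq t_j\text{ for }1\leq j\leq r\big\}.
\]
These sets cover the simplex. By Lemma \ref{level},
\begin{equation}\label{Omegasize}
\Omega_N\asymp\prod_{j=1}^rt_j^{-q_j/2}\qquad\text{on }h^{-1}(Q_a).
\end{equation}

\textbf{Step 2} (covering by balls). We claim that for $0<t\leq1$, the part of $h^{-1}(Q_a)$ in the support of $\sigma$ can be covered by
\begin{equation}\label{covering}
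\lesssim t^{-n_r}\prod_{j=1}^r(t_j+t)^{n_j-n_{j-1}}
\end{equation}
balls of radius $t$.

Consider first the general case. As $h$ is $1$-Lipschitz, it maps the $t$-neighborhood of $h^{-1}(Q_a)$ into the $t$-neighborhood of $Q_a$. The latter has Lebesgue measure $\lesssim\prod_{j\geq1}(t_j+t)$, and on it $\delta\lesssim\prod_{j\geq1}(t_j+t)^{q_j}$ by Lemma \ref{level}. By \eqref{integration} and \eqref{qj}, the $t$-neighborhood of $h^{-1}(Q_a)$ has volume $\lesssim\prod_{j\geq1}(t_j+t)^{n_j-n_{j-1}}$. Take a maximal $t$-separated subset of $h^{-1}(Q_a)$. The balls of radius $t/2$ about its points are disjoint, lie in this neighborhood, and have volume $\asymp t^d$. The balls of radius $t$ about the same points cover $h^{-1}(Q_a)$. This gives \eqref{covering}.

In the flat case, we may assume that the flat is $\Exp\fa$. It meets $h^{-1}(Q_a)$ in $\Exp(WQ_a)$. Since $Q_a$ lies in a parallelepiped with sides $O(t_j)$, we again obtain \eqref{covering}.

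Now choose $t=t_J$. By \eqref{frostman} and \eqref{covering},
\begin{equation}\label{mass}
\sigma(h^{-1}(Q_a))\lesssim t_J^{k-n_J}\prod_{j=1}^Jt_j^{n_j-n_{j-1}}=\prod_{j=1}^rt_j^{k_j-k_{j-1}}.
\end{equation}

\textbf{Step 3} (summation). By \eqref{increment}, \eqref{Omegasize} and \eqref{mass}, the contribution of the flag is at most a constant times
\[
\sum_a\prod_{j=1}^rt_j^{p(\gamma_j-\gamma_{j-1})}=\sum_{a_0+\cdots+a_r=L}2^{p(a_0\gamma_0+\cdots+a_r\gamma_r)}.
\]
Let $\gamma^*=\max_j\gamma_j$, and suppose that it is attained by $\ell^*+1$ indices. Factor out $2^{pL\gamma^*}$. The sums over the $a_j$ with $\gamma_j<\gamma^*$ are then convergent geometric series. For each choice of these $a_j$, the remaining ones can be chosen in $O(L^{\ell^*})$ ways. The contribution is therefore $O(N^{p\gamma^*}(\log N)^{\ell^*})$.

In the general case, either $\gamma^*<\gamma(k,p)$, or $\gamma^*=\gamma(k,p)$ and $\ell^*\leq\ell(k,p)$. The same holds in the flat case with $\gamma^\flat$ and $\ell^\flat$. This proves the first two assertions. For the last one, note that the simplices with $F_0\neq\{0\}$ are at positive distance from the origin. They do not meet $h(B(o,c_M))$ if $c_M$ is small.
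\end{proof}

\section{Sharpness of Theorem \ref{main}}\label{sharpness}

For large $N$, any fixed positive proportion of the weights with $|\mu|\leq N$ includes one with $|\mu|\asymp N$. By Theorem \ref{individual}, we need only find submanifolds on which Proposition \ref{keyprop} can be reversed.

\subsection{The power of $N$}
Let $F$ attain the maximum in \eqref{gamma}. By \eqref{Ad}, the map $(\kappa,H)\mapsto\kappa\Exp H$ has constant rank $n_F$ for $\kappa\in K$ and $H$ in the relative interior of $F$. Its image thus contains a smooth disc $Z$ of dimension $n_F$. If $k\leq n_F$, let $S$ be a smooth $k$-disc in $Z$. Otherwise, after shrinking $Z$, let $S$ be a smooth $k$-disc containing $Z$. The points of $S$ within $N^{-1}$ of $Z$ have measure $\gtrsim N^{-(k-n_F)_+}$, and $\Omega_N\gtrsim N^{m_F/2}$ at these points. Hence $\|\Omega_N\|_{L^p(S)}\gtrsim N^{\gamma(k,p)}$.

\subsection{The logarithm}
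We treat \eqref{maingeneral} and \eqref{mainflat} together, writing $\gamma$ and $\ell$ for the relevant pair of exponents. Choose a flag in which $\ell+1$ faces attain the maximum $\gamma$, and use the notation \eqref{flagdata}. For $j\geq J$ we have $\gamma_j=m_{F_j}/2$, which is strictly decreasing in $j$. All the maximizing indices are therefore at most $J$.

For $0\leq j\leq J$, choose a subspace $\fv_j$ of the sum of the $\fk_\alpha$ with $\alpha$ of level $j$, such that
\[
\dim\fv_0=k_0,\qquad\dim\fv_j=k_j-k_{j-1}-1\quad(1\leq j\leq J).
\]
This is possible by \eqref{qj}. In the flat case all the $\fv_j$ are zero. Put $s_0=1$ and $s_j=0$ for $j>J$. For small $\varepsilon>0$ let
\[
\mathcal D=\big\{(s_1,\ldots,s_J,Y_0,\ldots,Y_J):\ 0<s_j<\varepsilon s_{j-1},\ \ Y_j\in\fv_j,\ \ |Y_j|<\varepsilon s_j\big\}.
\]
This is a bounded convex open set of dimension $k$. Define $\Psi:\mathcal D\to M$ by
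\[
\Psi(s,Y)=g(s,Y)\cdot o,\qquad g(s,Y)=\exp(Y_0/s_0)\cdots\exp(Y_J/s_J)\exp H(s).
\]

\begin{lem}\label{bilip}
If $\varepsilon$ is small enough, then $\Psi$ is bi-Lipschitz.
\end{lem}

\begin{proof}
Let $\fk_{(j)}$ be the sum of $\fm$ and the $\fk_\alpha$ with $\alpha$ of level at least $j$. Then $\fk_{(0)}=\fk$. For $j\geq1$, \eqref{Ad} shows that $\fk_{(j)}$ is the Lie algebra of the subgroup of $K$ fixing $\Exp F_{j-1}$ pointwise. In particular, $\fk_{(j)}$ is a subalgebra, and it contains $\fv_j,\ldots,\fv_J$.

Differentiate along a unit vector $(\dot s,\dot Y)$, with $\dot s_0=0$. The vector $X_j=Y_j/s_j$ has size $O(\varepsilon)$, and $s_j\dot X_j=\dot Y_j-\dot s_jX_j=\dot Y_j+O(\varepsilon)$. Consequently
\[
g^{-1}\dot g=\sum_{j=1}^J\dot s_j(b_j-b_{j-1})+\sum_{j=0}^Js_j^{-1}\Ad(\exp(-H(s)))Z_j,
\]
where $Z_j\in\fk_{(j)}$ and $Z_j=\dot Y_j+O(\varepsilon)$. By \eqref{Ad} and Lemma \ref{level}, the $\fp$-component of $s_j^{-1}\Ad(\exp(-H(s)))$ is uniformly bounded on $\fk_{(j)}$. On $\fk_\alpha$ with $\alpha$ of level $j$, it is the map $X\mapsto(c_\alpha+O(\varepsilon))X'$. The $\fp$-component of $g^{-1}\dot g$ is therefore
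\[
\sum_{j=1}^J\dot s_j(b_j-b_{j-1})+\sum_{\alpha\in\Sigma^+}c_\alpha(\dot Y_\alpha)'+O(\varepsilon),
\]
where $\dot Y_\alpha$ is the $\fk_\alpha$-component of $\dot Y_0+\cdots+\dot Y_J$. The main term is a fixed injective linear function of $(\dot s,\dot Y)$.

The element $g$ lies within $O(\varepsilon)$ of $\exp b_0$. In a fixed chart around $\Exp b_0$, the differential of $\Psi$ is thus within $O(\varepsilon)$ of a constant injective linear map. Integration along segments in the convex set $\mathcal D$ proves the lemma.
\end{proof}

Fix such an $\varepsilon$. The map $\Psi$ extends to a bi-Lipschitz map on $\overline{\mathcal D}$, and its image $S$ is a $k$-dimensional submanifold. We have $h(\Psi(s,Y))=H(s)$. Integrating first in $Y$ and using Lemma \ref{level}, we get
\[
\int_S\Omega_N^p\asymp N^{p\gamma_J}\int_{0<s_j<\varepsilon s_{j-1}}\prod_{j=1}^J(N^{-1}+s_j)^{-pq_j/2}s_j^{k_j-k_{j-1}}\frac{ds_j}{s_j}.
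\]
Restrict to $s_J>N^{-1}$. Substitute $s_j=2^{-(a_0+\cdots+a_{j-1})}$, now with real $a_j$, and put $a_J=\log_2(Ns_J)$. By \eqref{increment},
\[
\int_S\Omega_N^p\gtrsim\int2^{p(a_0\gamma_0+\cdots+a_J\gamma_J)}\,da_0\cdots da_{J-1},
\]
where we integrate over $a_0+\cdots+a_J=\log_2N$ with all $a_j>\log_2(1/\varepsilon)$. Confine each $a_j$ with $\gamma_j<\gamma$ to a fixed interval of length one. The integrand is then $\asymp N^{p\gamma}$, and for large $N$ the remaining region has measure $\asymp(\log N)^\ell$. Thus
\[
\int_S\Omega_N^p\gtrsim N^{p\gamma}(\log N)^\ell.
\]

In the flat case, $J=k$ and $S\subset\Exp F_k$. We may then enlarge $S$ to the image of the affine span of $F_k$. This image is a translate of a subtorus, so it is smooth. The proof of Theorem \ref{main} is complete.

\subsection{Regular sequences of characters}
At the end of \cite[Section 5]{Zha24}, Zhang conjectured that every uniformly regular sequence of highest weights saturates Theorem \ref{Zhang} on the extremal faces. After translation by a central element and conjugation, those faces contain the origin. The conjecture therefore follows from Theorem \ref{individual} and the next proposition.

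\begin{prop}
Let $M$ be a group, let $F$ be a face containing $0$, and let $c>0$. Suppose that $N\asymp|\mu|$ is large and that $\alpha(\mu)\geq cN$ for all $\alpha\in\Sigma^+$. Then $\|\Phi_\mu\|_{L^p(\Exp F)}\asymp\|\Omega_N\|_{L^p(\Exp F)}$ for every $0<p<\infty$.
\end{prop}

\begin{proof}
Only the lower bound needs proof. Let $R$ be the set of roots vanishing on $F$, and let $\lambda=\mu+\rho$. In our normalization, Weyl's formula reads
\[
\Phi_\mu(\Exp H)\prod_{\alpha\in\Sigma^+}2i\sin\alpha(H)=\sum_{w\in W}\det w\,e^{i\ip{w\lambda}H}.
\]
Apply $\prod_{\alpha\in R^+}\partial_\alpha$ and restrict to $F$. On the left, all the derivatives must fall on the vanishing factors. With a constant $C_F\neq0$, we obtain
\[
C_F\,\Phi_\mu(\Exp H)\prod_{\alpha\in\Sigma^+\setminus R}\sin\alpha(H)=\sum_{w\in W}\det w\Big(\prod_{\alpha\in R^+}\alpha(w\lambda)\Big)e^{i\ip{w\lambda}H}=:N^{|R^+|}g(H).
\]
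Thus $|g|\lesssim1$, and $|\Phi_\mu|\gtrsim|g|\,\Omega_N$ on $\Exp F$.

On $F$, the terms of $g$ with $w\in W_R$ are all equal and have modulus $\asymp1$. Let $b$ be the barycenter of $F$. If $w\notin W_R$, then $b-w^{-1}b$ is a nonzero nonnegative combination of simple roots, so $\ip{\lambda-w\lambda}b\gtrsim N$. Hence, for a large fixed $C_1$, the mean of $g(H)e^{-i\ip\lambda H}$ over any ball of radius $C_1/N$ in $F$ has modulus $\gtrsim1$. As $g$ is bounded, the mean of $|g|^p$ over such a ball is $\gtrsim1$.

A maximal disjoint family of these balls comes within $O(N^{-1})$ of every point of $F$. The function $\Omega_N$ changes by a bounded factor over such distances. Summing over the family gives the result.
\end{proof}

\section{Proof of Theorems \ref{joint} and \ref{laplace}}\label{applications}

\subsection{Upper bounds}
Let $\psi\in V_\mu$. The orthogonal projection onto $V_\mu$ has the Hermitian kernel
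\[
\Pi(x,u\cdot o)=\Phi_\mu(o)\,\Phi_\mu(u^{-1}x),\qquad u\in U,
\]
where $\Phi_\mu(o)=(\dim V_\mu)^{1/2}\lesssim N^{(d-r)/2}$. Split the Hausdorff measure on $S$ into finitely many pieces $\sigma$ whose supports have diameter less than $c_M$. By the $TT^*$ argument and Young's inequality for integral operators from $L^{p/(p-1)}(\sigma)$ to $L^p(\sigma)$,
\[
\|\psi\|_{L^p(\sigma)}^2\leq\sup_{y\in\operatorname{supp}\sigma}\|\Pi(\cdot,y)\|_{L^{p/2}(\sigma)}\,\|\psi\|_{L^2(M)}^2.
\]
Let $y=u\cdot o$ lie in the support of $\sigma$. The translate of $\sigma$ by $u^{-1}$ satisfies \eqref{frostman} and is supported in $B(o,c_M)$. If $S$ lies in a maximal flat, this translate is supported in a maximal flat through $o$. Theorem \ref{pointwise} and Proposition \ref{keyprop}, with exponent $p/2$, now give \eqref{jointgeneral} and its flat version.

The face $\{0\}$ contributes $(d-r)/2-2k/p$ to the maximum defining $\gamma_\circ(k,p/2)$. This exceeds the contribution of another face $F\ni0$ exactly when
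\[
\frac{d-r-m_F}2>\frac{2\min\{k,n_F\}}p.
\]
Thus \eqref{jointsharp} holds for $p>P_k$. The flat case is identical.

To prove \eqref{Pbounds}, let $M$ be irreducible. The operator $x\mapsto\sum_{\alpha\in\Sigma^+}m_\alpha\alpha(x)\alpha/|\alpha|^2$ on $\fa$ is symmetric and commutes with $W$, so it is the scalar $(d-r)/r$. Taking the trace of its compression to the span of a face $F\ni0$ gives
\[
\frac{d-r}r\dim F\leq d-r-m_F,
\]
an inequality also found in \cite{Cle87}. Both parts of \eqref{Pbounds} follow.

For Theorem \ref{laplace}, write $f$ as an orthogonal sum of joint eigenfunctions $\psi_\mu$ with $|\mu+\rho|^2=N^2+|\rho|^2$. The Killing form is rational on $\Lambda$, and $4\rho\in\Lambda$. A fixed positive definite integral quadratic form in $r\geq2$ variables represents a positive integer $n$ in $O(n^{r/2-1+\varepsilon})$ ways, with $\varepsilon=0$ for $r\geq5$. This classical bound is used in the same way in \cite[Section 7]{Zha24}. Hence there are $O(N^{r-2+2\varepsilon})$ terms. Apply \eqref{jointsharp} to each of them, and then use the Cauchy--Schwarz inequality.

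\subsection{Concentration at a point}
Let $V$ be a $U$-invariant space of eigenfunctions of frequency $N$. Let $f$ be its reproducing kernel at a point $x_0\in S$. By homogeneity,
\[
\|f\|_{L^\infty(M)}=f(x_0)=\|f\|_{L^2(M)}^2=\dim V.
\]
The standard estimate $\|\nabla f\|_{L^\infty}\lesssim N\|f\|_{L^\infty}$ shows that $|f|\geq f(x_0)/2$ on a ball $B(x_0,c/N)$. Therefore
\[
\|f\|_{L^p(S)}\gtrsim N^{-k/p}(\dim V)^{1/2}\|f\|_{L^2(M)}.
\]

Fix a regular $\mu_0\in\Lambda^+$. By Weyl's dimension formula, $\dim V_{n\mu_0}\asymp n^{d-r}$. Hence \eqref{jointsharp} is sharp on every $S$. Next, $-\Delta$ has $O(N^2)$ distinct eigenvalues up to $N^2$, and their total multiplicity is $\asymp N^d$ by Weyl's law. Infinitely many eigenspaces therefore have dimension $\gtrsim N^{d-2}$. This completes the proof of Theorem \ref{laplace}.

\subsection{Concentration along a subtorus}
It remains to show that the power of $N$ in the flat case of Theorem \ref{joint} is always optimal. We use partial averages of the higher rank Gaussian beams of \cite{Mar16}.

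Let $F\ni0$ attain $\gamma_\circ^\flat(k,p/2)$. Then $\dim F\leq k$, since otherwise a $k$-dimensional face of $F$ containing $0$ would give a larger value. Choose a $k$-dimensional face $F'\supset F$. Let $T\subset S$ be the subtori of $\Exp\fa$ spanned by $F$ and $F'$ respectively, and let $K_F$ be the centralizer of $F$ in $K$.

Let $v\in V_{\mu_0}$ be the highest weight vector with $v(o)=1$. Its pointwise power $v^n$ is a highest weight vector of $V_\mu$, where $\mu=n\mu_0$. The quantity $|\ip{v^n}{\Phi_\mu}|^2/\|v^n\|_{L^2(M)}^2$ is the extreme Fourier coefficient of $(\Phi_\mu\circ\Exp)/\Phi_\mu(o)$. It equals the value $\mathbf c(\mu+\rho)$ of Harish-Chandra's $\mathbf c$-function, normalized by $\mathbf c(\rho)=1$, and it is $\asymp n^{-(d-r)/2}$ by the Gindikin--Karpelevich formula \cite{Hel00,HS94}. Since $1=v^n(o)=(\dim V_\mu)^{1/2}\ip{v^n}{\Phi_\mu}$, it follows that
\[
\|v^n\|_{L^2(M)}^2\asymp n^{-(d-r)/2}.
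\]

With the Haar probability measure on $K_F$, put $\psi=\int_{K_F}\kappa\cdot v^n\,d\kappa\in V_\mu$. The representation $V_\mu$ is isomorphic to the one generated by $v^{\otimes n}$. Hence
\[
\|\psi\|_{L^2(M)}^2=\|v^n\|_{L^2(M)}^2\int_{K_F}\Big(\frac{\ip{\kappa\cdot v}v}{\ip vv}\Big)^nd\kappa.
\]
The modulus of the fraction is the cosine of the Fubini--Study distance between the lines $\kappa[v]$ and $[v]$. As $\mu_0$ is regular, the stabilizer of $[v]$ in $U$ has Lie algebra $\fm\oplus\fa$. The orbit $K_F[v]$ is therefore a compact submanifold of projective space of dimension $m_F$, and the integral is $O(n^{-m_F/2})$. We conclude that
\[
\|\psi\|_{L^2(M)}\lesssim n^{-(d-r+m_F)/4}.
\]

On the other hand, $\psi(o)=1$. Since $K_F$ commutes with $\exp(\operatorname{span}F)$, the function $\psi$ is an eigenvector of that group. Thus $|\psi|^2$ descends to a trigonometric polynomial of degree $O(n)$ on the torus $S/T$, with maximum at least $1$. By Bernstein's inequality, it is at least $1/2$ on a ball of radius $\asymp n^{-1}$ in $S/T$. Therefore
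\[
\frac{\|\psi\|_{L^p(S)}}{\|\psi\|_{L^2(M)}}\gtrsim n^{\frac{d-r+m_F}4-\frac{k-\dim F}p}=n^{\frac{d-r}4+\frac12\gamma^\flat_\circ(k,p/2)}.
\]
As $N\asymp n$, this completes the proof of Theorem \ref{joint}.

\end{document}
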